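\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cone}{\mathcal{C}}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Realizing holonomy limits]{Realizing holonomy limits of\\complex projective structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
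\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\geq2$ with fundamental group $\Pi$, and let $X$ be a point of its Teichm\"uller space $\T(S)$. The Schwarzian derivative identifies the complex projective structures on $X$ with the space $Q(X)$ of holomorphic quadratic differentials. Holonomy gives a proper map $\hol:Q(X)\to\X(\Pi)$ to the $\SL_2(\C)$ character variety. Gallo, Kapovich and Marden \cite[Sec.~12.4]{GKM} raised the problem of finding the accumulation points of its image in the Morgan--Shalen boundary $\partial\X(\Pi)$. A point of this boundary is the projective class $[\ell]$ of the length function of an action of $\Pi$ on an $\R$-tree, and such a tree is said to \emph{represent} it.

For nonzero $q\in Q(X)$, let $\Lambda(q)$ be the set of limits of $\hol(\phi_n)$, where $\phi_n\in Q(X)$ diverges with projective limit $q$. Let $\Lambda^+(q)\supset\Lambda(q)$ be defined in the same way, but allowing $\phi_n\in Q(X_n)$ with $X_n\to X$. The accumulation set of $\hol(Q(X))$ is $\Lambda(X)=\bigcup_q\Lambda(q)$.

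A continuous equivariant map $u:\tilde X\to T$ to an $\R$-tree is \emph{$q$-straight} if, near each point where $q\neq0$, it is the composition of $\im\zeta$ with a unit speed geodesic. Here $\zeta$ is a natural coordinate, so $q=d\zeta^2$. Dumas \cite[Thm.~A]{Du} proved that every point of $\Lambda(q)$ is represented by a tree that receives a $q$-straight map. This condition is far from sufficient. In this paper we find the missing conditions.

The horizontal leaves at a zero $p$ of order $m-2$ cut a small disk into $m$ \emph{sectors}. A straight map sends each sector to an arc issuing from $u(p)$. We call the direction of this arc the \emph{color} of the sector. Adjacent sectors have different colors, while a repeated color records a fold. If $q=\omega^2$ near $p$, the sectors are alternately \emph{ascending} and \emph{descending}, according to the sign of $\im\int_p\omega$. We call $u$ \emph{admissible} if:
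\begin{itemize}
\item[(A1)] At least three colors occur at every zero.
\item[(A2)] There is no holomorphic $1$-form $\omega$ on $X$ with $q=\omega^2$ such that, at every zero, the descending sectors all have the same color.
\end{itemize}
Let $\A(q)$ be the set of points of $\partial\X(\Pi)$ represented by a tree that receives an admissible $q$-straight map, and put $\A(X)=\bigcup_q\A(q)$. Our main result is:

\begin{bigthm}\label{thm:A}
For every $X$ and every nonzero $q\in Q(X)$ we have
\[\Lambda^+(q)=\A(q).\]
Moreover, let $\rho_n$ be any sequence of representations converging to a point of $\A(q)$. Then for all large $n$ the image of $\rho_n$ in $\PSL_2(\C)$ is the holonomy of a projective structure $(X_n,\phi_n)$, where $X_n\to X$ and $\phi_n$ has projective limit $q$.
\end{bigthm}

There is no hypothesis on the zeros or the saddle connections of $q$. For a fixed Riemann surface that is generic in the sense of Baire, this solves the problem of Gallo, Kapovich and Marden:

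\begin{bigthm}\label{thm:B}
For every $X$ and $q$ we have $\Lambda(q)\subset\A(q)$. For all $X$ in a dense $G_\delta$ subset of $\T(S)$, equality holds for every nonzero $q\in Q(X)$, and so $\Lambda(X)=\A(X)$.
\end{bigthm}

One would like equality for every $X$, but this is false. Some admissible trees are reached only from surfaces that satisfy a condition of Liouville type.

\begin{bigthm}\label{thm:C}
The set of $X\in\T(S)$ for which $\Lambda(X)=\A(X)$ has Hausdorff dimension at most $2$. In particular $\Lambda(X)\neq\A(X)$ for almost every $X$.
\end{bigthm}

We do not give an exact description of $\Lambda(X)$ outside the generic set. We can, however, determine for every $X$ the directions at which $\hol$ extends continuously. Let $T_q$ be the tree dual to the horizontal foliation of $q$, and let $\ell_q$ be its length function.

\begin{bigthm}\label{thm:D}
For every $X$ and every nonzero $q\in Q(X)$, the set $\Lambda(q)$ is a single point if and only if $q$ has only simple zeros and no horizontal saddle connection. In that case the point is $[\ell_q]$.
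\end{bigthm}

\subsection*{Simple zeros}
Theorem \ref{thm:D} corrects \cite[Thm.~B]{Du}, which asserts that $\Lambda(q)$ is a point whenever the zeros of $q$ are simple. It also corrects \cite[Cor.~1.3]{CT}, which relies on that assertion. The proof of \cite[Lem.~6.4]{Du} pushes a geodesic off one zero at a time, and it does not apply to a geodesic containing a horizontal saddle connection. The conclusion for almost every $q$ is unaffected.

There is a quick way to see that some restriction is needed. Let $q$ have simple zeros and let $\gamma\in\Pi$ be a filling curve. The entire function $z\mapsto\tr\hol(zq)(\gamma)$ has order at most $1/2$ and grows exponentially in $|z|^{1/2}$ along almost every ray. It therefore has infinitely many zeros. These give a point of some $\Lambda(e^{i\theta}q)$ that vanishes on $\gamma$, although $\gamma$ has positive length in every dual tree.

\subsection*{Comparison with earlier work}
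The closest results are those of Cao and Tan \cite{CT}. For fixed $X$ they show that $\Lambda(q)$ is not a point when $q$ has a multiple zero, and that no limit action preserves an end or a line. They also characterize $\Lambda(q)$ by an analytic condition involving valued representations and the oper bundle. Our criterion depends only on the map to the tree. Theorems \ref{thm:A} and \ref{thm:D} contain their exclusion result (see Lemma \ref{lem:minimal}) and the non-uniqueness at multiple zeros. Our proof of (A2), like their exclusion of abelian limits, rests on the inequality $\deg K_X^{-1/2}<0$.

Straight maps are harmonic, and the harmonic maps description of $\partial\X(\Pi)$ is due to Daskalopoulos, Dostoglou and Wentworth \cite{DDW}. The possibility of folding at a saddle connection is discussed in \cite{KNPS} and \cite{OSWW}, and the latter gives a criterion that rules it out. Condition (A1) is a counterpart of the classical fact that a Schwarzian equation with nonconstant polynomial potential has at least three distinct asymptotic values \cite{Si}.

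To realize an admissible tree we first split the multiple zeros without changing the tree. We then cut a large projective structure into small pieces, move each piece by a M\"obius transformation, and glue the pieces together again. The obstruction to gluing is an integer cochain. Related integer cocycles appear in Baba's comparison of projective structures with equal holonomy \cite{Ba}.

\subsection*{Outline}
Sections \ref{sec:straight} and \ref{sec:cones} contain preliminaries on straight maps and asymptotic cones. Section \ref{sec:obstructions} shows that holonomy limits are admissible. The splitting and gluing constructions occupy Sections \ref{sec:splitting} and \ref{sec:gluing}. The main theorems are proved in Section \ref{sec:final}.

\section{Projective structures and straight maps}\label{sec:straight}

\subsection{Projective structures}
We write a projective structure as a pair $(X,\phi)$, where $\phi$ is its Schwarzian relative to the Fuchsian structure. Fix a spin structure on $S$. If $P$ is the Fuchsian projective connection in a local coordinate, then
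\begin{equation}\label{eq:ode}
y''+\tfrac12(P+\phi)y=0
\end{equation}
is a well-defined equation for sections of $K_X^{-1/2}$. Identify its space of solutions on $\tilde X$ with $\C^2$, so that the Wronskian is the determinant. The action of $\Pi$ on this space is the holonomy $\rho:\Pi\to\SL_2(\C)$. The developing map sends $x$ to the line of solutions vanishing at $x$.

Let $\ell_\rho(\gamma)$ be the translation length of $\rho(\gamma)$ in $\H^3$. It differs from $2\log(|\tr\rho(\gamma)|+2)$ by a bounded amount. A sequence $\rho_n$ converges to $[\ell]\in\partial\X(\Pi)$ when $\ell_{\rho_n}/t_n\to\ell$ pointwise for some $t_n\to\infty$. We say that $(X_n,\phi_n)$ \emph{degenerates to $q$ at scale $t_n$} if
\[t_n\to\infty\quad\text{and}\quad(X_n,2t_n^{-2}\phi_n)\to(X,q),\quad q\neq0.\]

\subsection{Straight maps}
A local geodesic in a tree is a geodesic. By \cite[Lem.~6.3]{Du}, the $q$-straight maps are therefore the compositions of the projection $\tilde X\to T_q$ with the equivariant straight maps $T_q\to T$ of that paper.

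We also speak of sectors at a regular point, where there are two. Arcs with the same direction share an initial segment, so a straight map sends a small enough disk about any point onto a star with one leg for each color. If $q$ has simple zeros, every $q$-straight map is admissible.

An action on a tree is \emph{irreducible} if it preserves no point, end or line. Culler and Morgan \cite[Sec.~2 and Thm.~3.7]{CM} showed that a minimal irreducible $\Pi$-tree embeds equivariantly and isometrically in every $\Pi$-tree with the same length function.

\begin{lem}\label{lem:minimal}
If $u:\tilde X\to T$ is $q$-straight, then $u(\tilde X)$ is the minimal invariant subtree of $T$, and the length function of $T$ is nonzero. If $u$ is admissible, the action on $u(\tilde X)$ is irreducible.
\end{lem}

\begin{proof}
If $F:T\to\R$ is continuous and convex, then $F\circ u$ is subharmonic away from the zeros, and hence everywhere.

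Let $F$ be the distance to an invariant subtree $T'$. Then $F\circ u$ descends to $X$ and is constant. The constant is zero, since $F$ is not constant on any arc where it is positive. Thus $u(\tilde X)$ lies in the closure of $T'$. Each point of $u(\tilde X)$ is interior to an arc of $u(\tilde X)$, so in fact $u(\tilde X)\subset T'$. In particular there is no fixed point. As $\Pi$ is finitely generated, the length function is nonzero.

If $u(\tilde X)$ is a line, then (A1) fails. If $\Pi$ fixes an end, let $F$ be its Busemann function. The Laplacian of $F\circ u$ descends to a nonnegative measure on $X$ of total mass zero, so $F\circ u$ is harmonic. Hence $F\circ u=\im\int\omega$ with $\omega^2=q$. Every descending sector points to the fixed end, so (A2) fails.
\end{proof}

Call $q$ \emph{trivalent} if it has simple zeros and no horizontal saddle connection. Equivalently, no point of $T_q$ has more than three directions. Trivalent differentials are dense in $Q(X)$, since $e^{i\theta}q$ has a horizontal saddle connection for only countably many $\theta$.

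\begin{lem}[{cf.~\cite[Lem.~6.4]{Du}, \cite{OSWW}}]\label{lem:trivalent}
If $q$ is trivalent, every $q$-straight map induces an isometric embedding of $T_q$.
\end{lem}

\begin{proof}
Each horizontal leaf in $\tilde X$ contains at most one zero. So any two directions at a point of $T_q$ are realized by a nonsingular vertical segment crossing the corresponding leaf. The induced map therefore takes geodesics to local geodesics.
\end{proof}

\section{Asymptotic cones}\label{sec:cones}

\subsection{The cone}
Fix $t_n\to\infty$ and a nonprincipal ultrafilter. In arguments involving the cone, limits and the phrase ``for large $n$'' refer to this ultrafilter. We usually omit the index $n$.

Regard $\H^3$ as the space of Hermitian norms of determinant one on $\C^2$, with the standard norm as basepoint. The ultralimit $\cone$ of the spaces $t_n^{-1}\H^3$ is an $\R$-tree. A sequence in $\SL_2(\C)$ of norm $e^{O(t)}$ acts on it by an isometry. We use two standard facts \cite{Be}, \cite[Ch.~10]{Kap}.
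\begin{itemize}
\item If $\|\rho_n(\gamma)\|=e^{O(t)}$ for each $\gamma$, then $\Pi$ acts on $\cone$ with length function $\lim\ell_{\rho_n}/t_n$.
\item If $\ell_{\rho_n}/t_n$ converges to a nonzero function, the $\rho_n$ can be conjugated to satisfy this bound.
\end{itemize}

For sequences of scalars $\alpha$ and vectors $y$ of size at most $e^{O(t)}$, put
\[v(\alpha)=\lim 2t^{-1}\log|\alpha|,\qquad b_y(x)=\lim 2t^{-1}\log\|y\|_{x}\quad(x\in\cone).\]
Unless it is identically $-\infty$, the function $b_y$ is a Busemann function for the end of $\cone$ determined by the ideal points $[y_n]$.

Let $x_s\in\cone$ be given by the points at height $e^{-st_n}$ above $0$ in the upper half-space model. If $e_0,e_\infty$ are unit vectors representing $0,\infty\in\CP^1$, then
\begin{equation}\label{eq:max}
b_{\alpha e_0+\alpha'e_\infty}(x_s)=\max\{v(\alpha)-s,\ v(\alpha')+s\}.
\end{equation}

\begin{lem}\label{lem:cone}
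Let $B=(B_{ij})$ be a sequence in $\SL_2(\C)$ acting on $\cone$.
\begin{enumerate}
\item Every isometry between two arcs, or between two tripods, in $\cone$ is induced by such a sequence.
\item The sequence $B$ fixes $x_s$ if and only if $B_{11}$, $B_{22}$, $B_{12}e^{st}$ and $B_{21}e^{-st}$ have modulus at most $e^{o(t)}$.
\item If $B$ fixes pointwise a family of tripods with a common center and arbitrarily long legs, then $B=\pm I+O(e^{-Rt})$ for every $R$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The case of arcs is clear. For a tripod, represent the legs by segments in $\H^3$ from a common point and extend them to rays. The ideal triangle on their endpoints has its center within distance $o(t)$ of that point. Now use the transitivity of $\SL_2(\C)$ on ideal triangles.

(ii) Conjugate by the diagonal matrix that moves $x_0$ to $x_s$.

(iii) Move a tripod with legs of length $R$ so that it has center $x_0$ and points toward $0,1,\infty$. The conjugating matrices have norm at most $e^{Ct}$, with $C$ independent of $R$. By (ii), the off-diagonal entries are now at most $e^{-Rt+o(t)}$. This remains true after conjugating by $z\mapsto z+1$, which gives the same bound for $B_{11}-B_{22}$. The claim follows because $\det B=1$ and $R$ is arbitrary.
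\end{proof}

\subsection{The limit map}
Suppose that $(X_n,\phi_n)$ degenerates to $q$ at scale $t_n$. Realize the $X_n$ as complex structures on $S$ that converge smoothly to $X$. For $x\in\tilde S$, define a norm $E_n(x)\in\H^3$ on the solutions of \eqref{eq:ode} by
\[\|y\|^2_{E_n(x)}=t|y(x)|^2+t^{-1}|\nabla y(x)|^2,\]
using the hyperbolic metric of $X_n$ and its connection. Identify the solutions with $\C^2$ so that $E_n$ takes a fixed point of $\tilde S$ to the basepoint.

For constant $X_n$, the next statement is essentially \cite[Thm.~6.2]{Du}. The proof by differential equations is similar to that in \cite[Sec.~3]{Ta}.

\begin{thm}\label{thm:limit}
The holonomy representations act on $\cone$, and the maps $E_n$ converge to a $q$-straight map $u:\tilde X\to\cone$.
\end{thm}

\begin{proof}
The pair $(t^{1/2}y,t^{-1/2}\nabla y)$ satisfies a linear system with coefficients $O(t)$. So the equivariant maps $E_n$ are $O(t)$-Lipschitz. This gives the action and a Lipschitz equivariant limit $u$.

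Near a regular point, choose natural coordinates $\zeta_n\to\zeta$ for $2t^{-2}\phi_n$. In these coordinates \eqref{eq:ode} reads $y''+(t^2/4+O(1))y=0$. By the Liouville--Green theorem \cite[Ch.~6, Sec.~11]{Ol}, on a small disk there are solutions
\begin{equation}\label{eq:wkb}
y_\pm=e^{\pm it\zeta_n/2}\bigl(1+O(t^{-1})\bigr).
\end{equation}
The errors are holomorphic, so their derivatives are $O(t^{-1})$ on a smaller disk. Consequently
\[\|\alpha y_++\alpha'y_-\|_{E_n}\asymp t^{1/2}\max\bigl\{|\alpha|e^{-t\im\zeta_n/2},\ |\alpha'|e^{t\im\zeta_n/2}\bigr\}.\]
Take the coordinate on $\CP^1$ in which the developing map is $y_+/y_-$. Then $y_+$ represents $0$ and $y_-$ represents $\infty$, and the estimate says that
\begin{equation}\label{eq:local}
u=x_{\im\zeta}.
\end{equation}
Thus $u$ is straight.
\end{proof}

By Lemma \ref{lem:minimal} the function $\lim\ell_{\rho_n}/t_n$ is nonzero. So if the holonomy representations converge in the Morgan--Shalen compactification, then $\cone$ represents their limit.

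\section{Obstructions}\label{sec:obstructions}

\subsection{Descending solutions}
Let $u:\tilde X\to\cone$ be $q$-straight, and suppose that $q=\omega^2$ on an open set $U$. A sequence of vectors $y$ is \emph{descending on $U$} if $b_y\circ u-\im\int\omega$ is finite and locally constant on $U$.

Such a sequence exists near any point $p$ whose descending sectors all have the same color, and in particular near any regular point. Indeed, choose $y$ so that $b_y$ decreases along an arc of that color. Each ascending sector is adjacent to a descending one, so it has a different color, and $b_y$ increases along its image.

\begin{lem}\label{lem:riccati}
Let $u$ be the map of Theorem \ref{thm:limit}, and let $y,\tilde y$ be descending on $U$. On any compact subset of $U$ where $q\neq0$, the solution $y$ has no zeros for large $n$. Uniformly on this subset, in local coordinates,
\[\frac{dy}{y}=-\frac{it}{2}\bigl(\omega+o(1)\bigr),\qquad \frac{dy}{y}-\frac{d\tilde y}{\tilde y}\to0.\]
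\end{lem}

\begin{proof}
On a small disk with $d\zeta=\omega$, write $y=\alpha y_++\alpha'y_-$. By \eqref{eq:max} and \eqref{eq:local} we have $v(\alpha)-\im\zeta<v(\alpha')+\im\zeta$ throughout the open disk. On a smaller disk, $y=\alpha'y_-(1+O(e^{-\delta t}))$ for some $\delta>0$. The same holds for $\tilde y$. Both claims now follow from \eqref{eq:wkb} and the Cauchy estimates.
\end{proof}

\begin{thm}\label{thm:necessary}
The map $u$ of Theorem \ref{thm:limit} is admissible.
\end{thm}

\begin{proof}
Suppose that only two colors occur at a zero $p$. They alternate, so $q=\omega^2$ near $p$. On a disk about $p$ there are solutions $y$ and $\tilde y$ that are descending for $\omega$ and $-\omega$ respectively. By Lemma \ref{lem:riccati}, on a small circle about $p$ their Wronskian is
\[y\tilde y\,(\tilde y'/\tilde y-y'/y)=it\,y\tilde y\,(\omega/dz+o(1)).\]
The Wronskian is constant and $\omega(p)=0$. So the holomorphic function $y\tilde y$ has negative winding number on this circle, which is impossible. This proves (A1).

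Suppose that (A2) fails. Cover $S$ by finitely many disks $U_j$ carrying descending solutions $y_j$, so that each zero of $q$ lies in only one disk. Let $\nabla_j$ be the flat meromorphic connection on $K_{X_n}^{-1/2}|_{U_j}$ for which $y_j$ is parallel. Put $\nabla=\sum\chi_j\nabla_j$, where $\chi_j$ is a fixed subordinate partition of unity.

Apply Lemma \ref{lem:riccati} on the overlaps of the supports of the $\chi_j$. There the connections $\nabla_j$ have no poles, and $\nabla_j-\nabla_k\to0$. Hence the curvature of $\nabla$, given locally by $\sum_jd\chi_j\wedge(\nabla_j-\nabla_k)$, tends to zero uniformly. Near each of its poles, $\nabla$ equals some $\nabla_j$ and the pole is a zero of $y_j$. If $N\geq0$ is the number of these zeros, the Chern--Weil formula gives
\[1-g=\deg K_{X_n}^{-1/2}=N+o(1),\]
a contradiction.
\end{proof}

\subsection{An exceptional coloring}
Call a $q$-straight map \emph{exceptional} if $q=\omega^2$ has a single zero in $X$, with six sectors colored $1,2,3,1,2,3$. This forces $g=2$. The splitting construction of the next section fails for such a map, but the map does not arise from $\SL_2(\C)$ representations.

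\begin{lem}\label{lem:exceptional}
If $\Pi$ acts on $\cone$ through representations $\rho_n:\Pi\to\SL_2(\C)$, then no straight map $u:\tilde X\to\cone$ is exceptional.
\end{lem}

\begin{proof}
Suppose that $u$ is exceptional, with zero $p$. Call two sequences $y,\tilde y$ that are descending near a regular point $x$ \emph{equivalent} if $b_{y-\tilde y}(u(x))<b_y(u(x))$.

By Lemma \ref{lem:cone}(i) we may assume that $u=x_{\im\zeta}$ near $x$, with $d\zeta=\omega$ and $\zeta(x)=0$. By \eqref{eq:max}, the sequence $\alpha e_0+\alpha'e_\infty$ is descending near $x$ exactly when $v(\alpha)<v(\alpha')$. Its equivalence class corresponds to the class of $\alpha'$ in the abelian multiplicative group
\[M=\{\alpha: v(\alpha)\in\R\}\,/\,\{\alpha:v(\alpha-1)<0\}.\]
This description also holds at points near $x$. The classes are permuted by $\Pi$, so they form a principal $M$-covering of $X\setminus\{p\}$. A loop around $p$ is null-homologous, so its monodromy is trivial.

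We compute this monodromy directly. By Lemma \ref{lem:cone}(i), assume that the tripod at $u(p)$ has center $x_0$ and points toward $[e_1],[e_2],[e_3]$, where $e_1+e_2+e_3=0$. Read the indices of these vectors modulo $3$. Let the $j$th sector point toward $[e_j]$, and let the odd sectors be descending.

For odd $j$, the vector $e_j$ is descending on the sectors $j-1,j,j+1$. In sector $j+1$ it is equivalent to $-e_{j+2}$. Indeed, their difference is $-e_{j+1}$, and at height $r$ in this sector $b_{e_{j+1}}=-r$ while $b_{e_j}=r$. Continuation around $p$ therefore gives
\[e_1\mapsto-e_3\mapsto e_5\mapsto-e_7=-e_1.\]
Since $-1\neq1$ in $M$, this is a contradiction.
\end{proof}

\section{Splitting zeros}\label{sec:splitting}

\subsection{Colored polygons}
Consider an $m$-gon whose vertices are colored with at least three colors, adjacent vertices having different colors. A triangulation is \emph{proper} if the endpoints of each diagonal have different colors. If $m$ is even, give the vertices alternating signs. A diagonal then \emph{has sign} $\epsilon$ if both its endpoints do. The first part of the next lemma is well known.

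\begin{lem}\label{lem:polygon}
\mbox{}
\begin{enumerate}
\item There is a proper triangulation.
\item If $m$ is even and the vertices of sign $\epsilon$ do not all have the same color, then some proper triangulation has a diagonal of sign $\epsilon$.
\item If $m\geq6$ and the hypothesis of (ii) holds for both signs, then some proper triangulation has diagonals of both signs, unless $m=6$ and the coloring is $1,2,3,1,2,3$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a vertex an \emph{ear} if its two neighbors have different colors. An ear exists because there are at least three colors.

(i) If some color occurs only once, use all the diagonals from that vertex. Otherwise cut off an ear, which loses no color, and use induction.

(ii) There is an ear of sign $-\epsilon$. Cutting it off uses a diagonal of sign $\epsilon$ and leaves an odd polygon. This polygon has at least three colors, so (i) applies.

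(iii) By (i), it suffices to find nonadjacent ears of opposite signs whose removal leaves at least three colors. There are at least two ears of each sign, and $m>4$, so there are nonadjacent ears $i,j$ of opposite signs. Suppose that their removal leaves only the colors $1,2$. Then the colors $c_i,c_j$ of these ears differ from $1$ and $2$. Each of the two arcs between $i$ and $j$ contains a positive even number of vertices.

If one arc contains at least four vertices, remove its first and last vertices instead. These are nonadjacent ears of opposite signs, and the colors $c_i,1,2$ remain. Otherwise the coloring is $c_i,1,2,c_j,1,2$. If $c_i\neq c_j$, remove the two vertices of color $1$. If $c_i=c_j$, this is the excluded coloring.
\end{proof}

\subsection{Deforming the differential}

\begin{thm}\label{thm:split}
Let $u:\tilde X\to T$ be an admissible $q$-straight map that is not exceptional. Then there are differentials $(X_s,q_s)\to(X,q)$, as $s\to0^+$, such that $q_s$ has simple zeros and there is a $q_s$-straight map $\tilde X_s\to T$.
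\end{thm}

\begin{proof}
The sectors at each zero $p$ are the vertices of a colored polygon. Choose a proper triangulation of each polygon and a weight $\lambda_e>0$ for each diagonal $e$. If $q=\omega^2$, give the ascending sectors sign $+$ and the descending sectors sign $-$, and require that
\begin{equation}\label{eq:balance}
\sum_{e\text{ of sign }+}\lambda_e=\sum_{e\text{ of sign }-}\lambda_e,
\end{equation}
the sums running over all zeros.

To achieve \eqref{eq:balance} we need only that diagonals of both signs occur. By (A1), Lemma \ref{lem:polygon}(ii) applies at every zero for at least one sign. By (A2) for $\omega$ and $-\omega$, it applies for each sign at some zero. If there are at least two zeros, we can thus obtain the two signs at different zeros. If there is only one zero, then $m=4g-2\geq6$ and we use Lemma \ref{lem:polygon}(iii).

\emph{The local model.} The triangulation at $p$ is dual to a planar trivalent tree. This tree has a ray for each side of the polygon, and an edge for each diagonal $e$, to which we give length $s\lambda_e$. Glue a half-plane $H_j=\{\im\zeta_j\geq0\}$ along each of its $m$ boundary lines. The result is a flat plane $W_s$ whose quadratic differential has simple zeros. Let $K_s$ be the compact tree spanned by these zeros. It meets $\partial H_j$ in an interval, which we take to be $[0,sL_j]$, where $L_j=\sum_{e\ni j}\lambda_e$. The plane $W_0$ is the flat cone at $p$.

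Let $\chi:[0,\pi]\to[0,1]$ be smooth and nonincreasing, equal to $1$ near $0$ and to $0$ near $\pi$. The formulas
\[\Phi_s(\zeta_j)=\zeta_j+sL_j\chi(\arg\zeta_j)\]
define a diffeomorphism $W_0\setminus\{p\}\to W_s\setminus K_s$ that preserves heights. It pulls $\sqrt{q_s}$ back to $\sqrt q+s\beta_p$, where $\beta_p=L_j\,d\chi(\arg\zeta_j)$ on the $j$th sector for the branch $\sqrt q=d\zeta_j$. Thus $\beta_p$ is a closed real $1$-form with coefficients in the sign local system $\mathcal L$ of $\sqrt q$.

If $q=\omega^2$, the branch $\omega$ trivializes $\mathcal L$. Writing $\epsilon_j$ for the sign of the $j$th sector, we then have
\[\oint_p\beta_p=-\sum_j\epsilon_jL_j=-\sum_{e=\{j,k\}}(\epsilon_j+\epsilon_k)\lambda_e.\]

\emph{The global construction.} Let $X'$ be the complement of the zeros in $X$. The obstruction to extending the germs $\beta_p$ to a closed $\mathcal L$-valued form on $X'$ lies in
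\[H^2_c(X';\mathcal L)\cong H^0(X';\mathcal L)^*.\]
This group is zero unless $q$ is a square. If $q$ is a square, the obstruction is $\sum_p\oint_p\beta_p$, which vanishes by \eqref{eq:balance}. So there is an extension $\beta$.

For small $s$, the closed form $\sqrt q+s\beta$ defines a flat structure on $X'$. Near each zero, $\Phi_s$ identifies this structure with a deleted neighborhood of $K_s$ in $W_s$. Inserting the trees $K_s$ gives a closed surface $(X_s,q_s)$ with simple zeros.

Define $u_s$ to be $u$ over $X'$, and to be constant on each lift of a tree $K_s$, equal to the value of $u$ at the corresponding zero. This map is straight over $X'$ because $\beta$ is real. It is straight across the edges of $K_s$ because the triangulations are proper.

\emph{Convergence.} The map $\Phi_1$ is quasiconformal outside the unit disk of $W_0$. Redefine it inside that disk to obtain a quasiconformal homeomorphism $W_0\to W_1$. By rescaling, we obtain a modification of $\Phi_s$ in the disk of radius $s$.

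These modifications give markings $X\to X_s$ with uniformly bounded dilatation. On any compact subset of $X'$ they pull $\sqrt{q_s}$ back to $\sqrt q+s\beta$ once $s$ is small. Their Beltrami coefficients therefore tend to zero almost everywhere, and natural coordinates converge locally uniformly on $X'$. Hence $(X_s,q_s)\to(X,q)$.
\end{proof}

\section{Gluing projective charts}\label{sec:gluing}

The goal of this section is the following realization theorem.

\begin{thm}\label{thm:glue}
Suppose that $\Pi$ acts on $\cone$ through representations $\rho_n:\Pi\to\SL_2(\C)$, that $q\in Q(X)$ has simple zeros, and that $u:\tilde X\to\cone$ is $q$-straight. Then for large $n$ the image of $\rho_n$ in $\PSL_2(\C)$ is the holonomy of a projective structure $(X_n,\phi_n)$, and these structures degenerate to $q$ at scale $t_n$.
\end{thm}

The charts will come from the reference structures $(X,t_n^2q/2)$. Let $f$ and $\rho^0$ be their developing maps and holonomy representations. Let $u^0:\tilde X\to\cone$ be the limit map given by Theorem \ref{thm:limit}.

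\subsection{Transition maps}
A \emph{small map} near a compact set is a sequence of holomorphic maps, defined on a fixed neighborhood of the set, that converges uniformly to the identity.

Near a regular point, use the coordinate on $\CP^1$ from \eqref{eq:local}. By \eqref{eq:wkb} we have $f=e^{itw}$, where $w$ is a sequence of holomorphic coordinates converging to $\zeta$. Let $\tau$ be the small map $w\mapsto w+2\pi/t$. The small maps preserving $f$ are exactly the powers $\tau^k$, where $k$ is a sequence of integers with $k=o(t)$. Thus $\tau$ is determined by $f$ and the branch $d\zeta$ of $\sqrt q$. Changing the branch inverts $\tau$.

\begin{lem}\label{lem:transition}
Suppose that a sequence $B$ in $\SL_2(\C)$ fixes pointwise the $u^0$-image of a neighborhood of a regular point. Then near that point there is a small map $h$ with $B\circ f=f\circ h$. It commutes with $\tau$, and it is unique up to the powers $\tau^k$ with $k=o(t)$.
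\end{lem}

\begin{proof}
In the coordinate above, $B$ fixes $x_s$ for all $s$ in an open interval containing the value of $\im\zeta$ at the point. By Lemma \ref{lem:cone}(ii), the functions $B_{12}e^{-itw}$ and $B_{21}e^{itw}$ are $O(e^{-\delta t})$ near the point, for some $\delta>0$. Hence $B_{11}B_{22}\to1$. Both diagonal entries are at most $e^{o(t)}$, so their logarithms can be chosen to be $o(t)$. Define $h$ by
\[w\circ h=w+\frac1{it}\left[\log\frac{B_{11}}{B_{22}}+\log\Bigl(1+\frac{B_{12}}{B_{11}}e^{-itw}\Bigr)-\log\Bigl(1+\frac{B_{21}}{B_{22}}e^{itw}\Bigr)\right],\]
using principal branches. This map is small and satisfies $B\circ f=f\circ h$. It commutes with $\tau$ because the bracket is a function of $e^{itw}$. Uniqueness follows from the description of the small maps preserving $f$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:glue}}
Since the zeros are simple, both $u$ and $u^0$ send a small disk about any point, by height, onto an arc or a tripod. By Lemma \ref{lem:cone}(i), they differ on that disk by a sequence in $\SL_2(\C)$.

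Take the cell decomposition of $X$ dual to a fine triangulation, so that the zeros lie in the interiors of distinct faces. For each face $C$ of the lifted decomposition, choose a sequence $A_C$ with $u=A_Cu^0$ near $C$. Make these choices so that $A_{\gamma C}=\rho(\gamma)A_C\rho^0(\gamma)^{-1}$. The maps $f_C=A_C\circ f$ then satisfy
\[f_{\gamma C}\circ\gamma=\rho(\gamma)\circ f_C.\]

Let $e$ be the common edge of faces $C$ and $C'$. Lemma \ref{lem:transition} applies to $A_{C'}^{-1}A_C$ at each point of $e$. Adjusting the local solutions successively by powers of $\tau$, we obtain a small map $h_{C'C}$ near $e$ with
\[f_{C'}\circ h_{C'C}=f_C.\]
Choose these maps equivariantly, with $h_{CC'}=h_{C'C}^{-1}$.

\emph{The obstruction.} Let $C,C',C''$ be the faces at a vertex $x$, in counterclockwise order. Then
\[h_{CC''}h_{C''C'}h_{C'C}=\tau^{d_x},\qquad d_x=o(t).\]
The exponent is independent of the starting face, because the maps $h$ commute with $\tau$.

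Let $\Gamma\subset X$ be the $1$-skeleton, and let $\Z^-$ be the integral sign local system of $\sqrt q$ on $\Gamma$. The exponents form a chain $d\in C_0(\Gamma;\Z^-)$. Composing $h_{C'C}$ with $\tau^k$ adds $k$ to $d$ at one end of $e$ and subtracts $k$ at the other. So we can change $d$ by the boundary of any $1$-chain of size $o(t)$.

The graph $\Gamma$ is connected, and $\Z^-$ is nontrivial around a face containing a zero. Hence $H_0(\Gamma;\Z^-)=\Z/2$, and $d$ is a boundary exactly when $\sum_xd_x$ is even.

\emph{The obstruction vanishes.} Locally, a locally injective holomorphic map to $\CP^1$ has two lifts to a $\C^2$-valued section of $K^{-1/2}$ with Wronskian one, and they differ by sign. Let $\hat f$ be such a lift of $f$ on $\tilde X$. It is $\rho^0$-equivariant, so the lifts $\hat f_C=A_C\hat f$ are equivariant for the $\SL_2(\C)$ representation $\rho$.

A small map acts on sections of $K^{-1/2}$ through the square root of its derivative that is close to $1$. We have $h_{C'C}^*\hat f_{C'}=\epsilon_e\hat f_C$, where the sign $\epsilon_e$ depends only on the image of $e$ in $\Gamma$. Also $\tau^*\hat f=-\hat f$, because $\hat f$ is locally a constant multiple of $(e^{itw/2},e^{-itw/2})\,dw^{-1/2}$. Therefore
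\[(-1)^{d_x}=\prod_{e\ni x}\epsilon_e.\]
In the product over all vertices of $\Gamma$ each edge occurs twice, so $\sum_xd_x$ is even.

Thus $d$ is a boundary. The boundary map is a fixed homomorphism of finitely generated free abelian groups, so $d$ bounds a chain of size $O(\|d\|)=o(t)$. After modifying the transition maps, we may assume that $d=0$.

\emph{The new structure.} We choose an equivariant family of smooth embeddings $\eta_C$, each from a neighborhood of $C$ into $\tilde X$. They are to converge smoothly to the identity and satisfy $\eta_{C'}=h_{C'C}\circ\eta_C$ near $C\cap C'$. Near a vertex, take one of the three maps to be the identity. This determines the other two consistently, since $d=0$. Then extend along the edges, and finally over the faces, using fixed cutoff functions.

The maps $f_C\circ\eta_C$ agree along the edges. They define an orientation-preserving, $\rho$-equivariant local diffeomorphism $\tilde S\to\CP^1$, and hence a projective structure $(X_n,\phi_n)$. The maps $\eta_C$ are holomorphic charts for $X_n$, so $X_n\to X$. In these charts the Schwarzian of the developing map is that of $f$, namely $t^2q/2+O(1)$. The Fuchsian projective connections of the $X_n$ remain bounded. Hence $2t^{-2}\phi_n\to q$. \qed

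\section{The accumulation set}\label{sec:final}

\subsection{Proof of Theorem \ref{thm:A}}
Theorems \ref{thm:limit} and \ref{thm:necessary} give $\Lambda^+(q)\subset\A(q)$.

Conversely, let $u:\tilde X\to T$ be an admissible $q$-straight map, let $\ell$ be the length function of $T$, and suppose that $\rho_n\to[\ell]$. Choose $t_n$ with $\ell_{\rho_n}/t_n\to\ell$, and conjugate the $\rho_n$ so that they act on $\cone$. We may assume that $u$ is onto. By Lemma \ref{lem:minimal} and the Culler--Morgan theorem, $T$ embeds equivariantly in $\cone$. By Lemma \ref{lem:exceptional}, $u$ is not exceptional.

Let $U$ be an open neighborhood of $(X,q)$ in the bundle of quadratic differentials. Theorem \ref{thm:split} gives a differential in $U$ with simple zeros and a straight map to $T$. Apply Theorem \ref{thm:glue} to this map. For a set of $n$ in the ultrafilter, $\rho_n$ projects to the holonomy of a structure $(X_n,\phi_n)$ with $(X_n,2t_n^{-2}\phi_n)\in U$.

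The ultrafilter was arbitrary, so this holds for all but finitely many $n$. Letting $U$ shrink and diagonalizing proves the second statement of the theorem. That statement implies $\A(q)\subset\Lambda^+(q)$. \qed

\subsection{Proof of Theorem \ref{thm:B}}
The inclusion follows from Theorem \ref{thm:A}. For the equality we use the Baire argument of Fort \cite{Fo}.

Let $\overline{\mathcal Q}$ be the bundle of quadratic differentials over $\T(S)$, with each fiber compactified by rays. Let $\{O_k\}$ be a countable basis for the topology of $\overline{\mathcal Q}\times\overline{\X(\Pi)}$. The sets
\[G_k=\{X:(X,\phi,\hol(X,\phi))\in O_k\text{ for some }\phi\in Q(X)\}\]
are open. So the complement of $\bigcup_k(\overline{G_k}\setminus G_k)$ is a dense $G_\delta$ set.

Let $X$ lie in this complement, and let $[\ell]\in\A(q)=\Lambda^+(q)$. If $O_k$ contains $(X,[q],[\ell])$, then $X\in\overline{G_k}$, and hence $X\in G_k$. Letting $O_k$ shrink to this point shows that $[\ell]\in\Lambda(q)$. \qed

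\subsection{A maximally folded tree}
Let $G=S_3*_{\Z/2}S_3=(\Z/3*\Z/3)\rtimes\Z/2$, and let $T_G$ be its trivalent Bass--Serre tree. For a homomorphism $\sigma:\Pi\to G$, let $\ell_\sigma$ be the length function of the resulting action on $T_G$.

\begin{lem}\label{lem:example}
For every $X$ there is a homomorphism $\sigma:\Pi\to G$ whose image contains $\Z/3*\Z/3$ and for which $[\ell_\sigma]\in\A(X)$.
\end{lem}

\begin{proof}
Separating simple closed curves are dense in the space of projective measured foliations, because the mapping class group acts minimally there \cite{FLP}. The horizontal foliation gives a homeomorphism from $Q(X)$ to the space of measured foliations \cite{HM}. So some $q\in Q(X)$ with simple zeros has a horizontal foliation consisting of one cylinder with separating core curve $c$.

The critical graph of $q$ has two trivalent components $\Gamma_1,\Gamma_2$. The tree $T_q$ is the Bass--Serre tree of the splitting $\Pi=\Pi_1*_{\langle c\rangle}\Pi_2$, and its edges correspond to the strips covering the cylinder.

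The lift of $\Gamma_i$ preserved by $\Pi_i$ is a planar trivalent tree. The strips adjacent to it can be colored with three colors so that the two strips along any edge differ. This coloring is unique up to permutation, so it defines a homomorphism $\sigma_i:\Pi_i\to S_3$. The group $\Pi_i$ is transitive on these strips, so the image of $\sigma_i$ contains $\Z/3$.

The element $c$ translates the boundary of its strip through an even number of edges, since that boundary runs twice along each edge of $\Gamma_i$. The strips on the other side of this boundary alternate between two colors. Hence $\sigma_i(c)=1$.

Take the amalgamated subgroup $\Z/2$ to be the stabilizer of the color of this strip. The $\sigma_i$ combine to give $\sigma:\Pi\to G$ and an equivariant map $T_q\to T_G$. This map identifies two edges at a vertex exactly when they have the same color. We obtain a $q$-straight map to a rescaled copy of $T_G$. It is admissible because the zeros are simple.

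It remains to check that $[\ell_\sigma]\in\partial\X(\Pi)$. The group $S_3$ acts on $\H^3$ by rotations permuting three coplanar rays that meet at angles $2\pi/3$. The stabilizer of a ray is generated by the half-turn about it. Place two such configurations at the ends of a segment of length $s$, each with a ray along the segment.

This gives a representation of $G$, and an equivariant map $T_G\to\H^3$ with edges of length $s$ meeting at angles $2\pi/3$. The translation length of $\sigma(\gamma)$ is therefore $s\ell_\sigma(\gamma)+O_\gamma(1)$ as $s\to\infty$, where the edges of $T_G$ have length one.

Lifting the three generating rotations gives a representation of $(\Z/3*\Z/3)\rtimes\Z/4$ in $\SL_2(\C)$. The homomorphism $\sigma$ lifts to this group, because every homomorphism $\Pi\to\Z/2$ lifts to $\Z/4$. So $[\ell_\sigma]$ is a limit of $\SL_2(\C)$ representations.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}
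There are countably many homomorphisms $\Pi\to G$. By Lemma \ref{lem:example}, it suffices to fix one, $\sigma$, whose image contains $\Z/3*\Z/3$, and to show that
\[Y=\{X:[\ell_\sigma]\in\Lambda(X)\}\]
has Hausdorff dimension at most $2$. The action of $\Pi$ on $T_G$ is minimal and irreducible.

Choose $a_1,a_2\in\Pi$ mapping to generators of the two free factors. Choose $\gamma_1=a_1a_2,\gamma_2,\dots,\gamma_N\in\Pi$ whose traces $z_1,\dots,z_N$ generate the coordinate ring of $\X(\Pi)$. Put $\theta=\tr[a_1,a_2]-2$.

\emph{Approximation by a curve.} Let $X\in Y$, and take $\phi_n\in Q(X)$ whose holonomy representations $\rho_n$ converge to $[\ell_\sigma]$. After passing to a subsequence, these structures degenerate at the integer scale $t_n=\lceil\|2\phi_n\|^{1/2}\rceil$. By the Culler--Morgan theorem, $\cone$ contains a rescaled copy of $T_G$. Since $\ell_\sigma([a_1,a_2])>0$, we have $|\theta(\rho_n)|\to\infty$.

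Call a sequence \emph{negligible} if it is $O(e^{-Rt})$ for every $R$. By Lemma \ref{lem:cone}(iii), each element of $\ker\sigma$ is sent to $\pm I$ up to a negligible error. Applying this to $a_i^3$ shows that $\tr\rho_n(a_i)$ differs negligibly from a number $c_i\in\{\pm1,\pm2\}$.

The subgroup $\Z/3*\Z/3$ has index two in $G$. So $\gamma_j^2$ agrees modulo $\ker\sigma$ with a word in $a_1,a_2$. The trace of this word is a polynomial $p_j(\tr a_1,\tr a_2,z_1)$. All traces are $e^{O(t)}$, so the equations
\[z_j^2=2\pm p_j(c_1,c_2,z_1),\qquad j=2,\dots,N,\]
hold up to negligible errors. Let $V\subset\C^N$ be the union of the algebraic curves defined by these equations, over all choices of signs and of $c_1,c_2$. Then the trace vector of $\rho_n$ is at negligible distance from $V$.

\emph{A lower bound for the derivative of holonomy.} A Bers section identifies the space of projective structures holomorphically with $T^*\T(S)$. Under this identification, the holonomy map pulls Goldman's symplectic form \cite{Go} back to a nonzero constant multiple of the canonical form \cite{Kaw,Lo}. The change of section alters $\phi$ by a locally bounded amount.

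Work over a ball $D$ whose closure lies in a chart of $\T(S)$, and use the canonical coordinates $D\times\C^{3g-3}$. Let $F=(z_1,\dots,z_N)\circ\hol$. Let $P_t$ be the bounded region corresponding to $X\in D$ and $\|\phi\|\leq t^2$. Below, $C$ denotes various constants that are independent of $t$ and $R$.

The Lipschitz estimate in the proof of Theorem \ref{thm:limit} gives $|F|\leq e^{Ct}$ on a neighborhood of $P_t$ of fixed width. The Cauchy estimates give the same bound for the first and second derivatives on a smaller neighborhood.

The affine open set $\{\theta\neq0\}\subset\X(\Pi)$ consists of irreducible characters. It is smooth, and Goldman's form is algebraic on it. So this form equals $\theta^{-k}\sum P_{ij}\,dz_i\wedge dz_j$ for some integer $k\geq0$ and polynomials $P_{ij}$.

Let $\xi$ be a tangent vector at a point of $P_t$ where $|\theta|\geq1$. Pair $\xi$ with a unit vector on which the canonical form has modulus $|\xi|$. This gives
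\[|\xi|\leq e^{Ct}|dF(\xi)|.\]
In view of the bound on second derivatives, $F$ is $e^{Ct}$-bi-Lipschitz on the ball of radius $e^{-Ct}$ about any such point.

\emph{Counting.} Let $N_{t,R}\subset P_t$ be the set where $|\theta|\geq1$ and $F$ is within $e^{-Rt}$ of $V$. We have shown that, for every $R$, each point of $Y\cap D$ lies in the projection of $N_{t,R}$ for infinitely many integers $t$.

For $\delta\leq1\leq r$, the part of $V$ in the ball of radius $r$ can be covered by $C(r/\delta)^2$ balls of radius $\delta$. Indeed, its area is $O(r^2)$, while a ball of radius $\delta$ centered on $V$ meets $V$ in area at least $\pi\delta^2$.

Cover $N_{t,R}$ by $e^{Ct}$ of the bi-Lipschitz balls above, and pull back this covering of $V$ with $\delta=e^{-Rt}$. Then $N_{t,R}$ is covered by $e^{(C+2R)t}$ sets of diameter at most $e^{(C-R)t}$. Given $s>2$, the series
\[\sum_t e^{(C+2R)t}e^{s(C-R)t}\]
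converges when $R$ is large. Hence $Y\cap D$ has zero $s$-dimensional Hausdorff measure. Finally, $\T(S)$ has real dimension $6g-6>2$, which gives the last assertion. \qed

\subsection{Proof of Theorem \ref{thm:D}}
If $\psi\in Q(X)$ is trivalent, Theorem \ref{thm:limit} and Lemma \ref{lem:trivalent} give $\Lambda(\psi)=\{[\ell_\psi]\}$. They also give
\begin{equation}\label{eq:ray}
t^{-1}\ell_{\hol(t^2\psi/2)}\to\ell_\psi\quad\text{as }t\to\infty.
\end{equation}
Trivalent differentials are dense and $\ell_\psi$ is continuous in $\psi$ \cite{HM}. As in \cite{CT}, a diagonal argument now shows that $[\ell_q]\in\Lambda(q)$ for every $q$.

Suppose that $\Lambda(q)=\{[\ell_q]\}$. We claim that if $\ell_q(\gamma)>0$, then $\psi\mapsto\ell_\psi(\gamma)$ is pluriharmonic near $q$.

There is a ball about $q$ on which $|\tr\hol(t^2\psi/2)(\gamma)|\geq1$ for all large $t$. Otherwise some point of $\Lambda(q)$ would vanish on $\gamma$. On this ball the functions
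\[\psi\mapsto 2t^{-1}\log|\tr\hol(t^2\psi/2)(\gamma)|\]
are pluriharmonic and uniformly bounded. By \eqref{eq:ray} they converge to $\ell_\psi(\gamma)$ on a dense set. The claim follows by normal families and continuity.

Now suppose that $q$ is not trivalent. Then two arcs of $T_q$ meet only at a point interior to both. The projection $\tilde X\to T_q$ is admissible, so $T_q$ is minimal and irreducible by Lemma \ref{lem:minimal}. In such a tree every arc lies in the axis of a hyperbolic element \cite[Lem.~4.3]{Pa}. So there are $a_1,a_2\in\Pi$ whose axes meet in exactly one point.

For two hyperbolic isometries of a tree, consider the three numbers
\[\ell(a_1a_2),\qquad\ell(a_1a_2^{-1}),\qquad\ell(a_1)+\ell(a_2).\]
Their maximum is attained at least twice, and all three are equal exactly when the axes meet in a single point \cite[Sec.~1]{CM}.

Taking $\ell=\ell_\psi$, we obtain three functions of $\psi$ that agree at $q$. By the claim they are pluriharmonic on a ball about $q$, on which we may assume that $a_1$ and $a_2$ remain hyperbolic. The product of their pairwise differences vanishes identically, so by analyticity two of them coincide. The third is no larger and agrees with them at $q$. By the maximum principle all three coincide.

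Thus, for every $\psi$ near $q$, the axes of $a_1$ and $a_2$ in $T_\psi$ meet in exactly one point. That point has at least four directions, which contradicts the density of trivalent differentials. \qed

\end{document}
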